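\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ttr}{\widetilde{\tr}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
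\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{subsection}

\title[Counting Cohomological Representations via Definite Groups]{Counting Cohomological Automorphic Representations via Definite Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a unitary group for a CM extension and a cohomological representation $\pi_0$ of its real points. Dalal and Gerbelli-Gauthier bounded the Hecke-weighted number of automorphic forms of growing split level with component $\pi_0$ at infinity. For unramified groups and the $\pi_0$ that they call odd GSK-maxed, they also found its leading term. We give a short proof of both theorems, with the same exponents and error terms and under the same hypothesis, the endoscopic classification.

The multiplicity formula turns the count into a sum over cusp forms on general linear groups. We evaluate this sum on a definite unitary group, where the trace formula has a single geometric term. This replaces the inductive analysis of the stable trace formula, and it corrects an Euler factor in the leading term.
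\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}

\subsubsection{The counting problem}
Let $E/F$ be a CM extension, $G$ an inner form of the quasisplit unitary group $U(N)=U_{E/F}(N)$, and $\pi_0$ a cohomological irreducible unitary representation of $G_\infty$. For a test function $f$ on $G(\A^\infty)$, put
\[
m(\pi_0,f):=\sum_{\pi\,:\,\pi_\infty=\pi_0}\tr\pi^\infty(f),
\]
where $\pi$ runs with multiplicity over the discrete automorphic spectrum of $G$. When $f$ is the normalized indicator function of a principal congruence subgroup $K(\fn)$, this is the multiplicity of $\pi_0$ at level $\fn$. Inserting a Hecke operator weights each form by a polynomial in its Satake parameters. The problem is to estimate these sums as the norm $|\fn|$ grows.

\subsubsection{Earlier work}
For discrete series the multiplicity grows like the volume \cite{DW78,Sav89}, and Shin and Templier \cite{ST16} obtained error terms that are uniform in the Hecke operator. Non-tempered $\pi_0$ occur less often. Marshall and Shin \cite{MS19} and Gerbelli-Gauthier \cite{Ger21} bounded their multiplicities in many cases using the endoscopic classification.

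Dalal and Gerbelli-Gauthier \cite{DGG22} then proved an upper bound for every $\pi_0$ and an asymptotic formula for many. They cut the stable trace formula into pieces indexed by the shapes of Arthur parameters and estimate the pieces by an induction modeled on \cite{Tai17}. The induction starts from \cite{Art89,ST16}, which it reaches through hyperendoscopy \cite{Fer07}. We know of no other proof of the asymptotic formula. The local estimates behind the upper bound were later sharpened by Dalal, Gerbelli-Gauthier, and Marshall \cite{DGM25}.

\subsection{Results}
We reprove the two main results, Theorems 11.4.1 and 11.4.2, of \cite{DGG22}. Let $\fn$ be divisible only by primes that split in $E$. Let $f_\fn$ be the test function of level $\fn$ that includes a Hecke operator $f_{S_1}$ of degree at most $\kappa$ at a finite set of places $S_1$, as in \S\ref{notation}.

For every $G$ and $\pi_0$, Theorem \ref{upper} gives
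\begin{equation}\label{introupper}
m(\pi_0,f_\fn)=O\big(|\fn|^{R(\pi_0)}q_{S_1}^{4N^2\kappa}\big),
\end{equation}
with the exponent $R(\pi_0)$ of \cite{DGG22}. Suppose next that $G$ is unramified at all finite places and that $\pi_0$ is odd GSK-maxed (Definition \ref{GSK}). For $|\fn|>(4N)^{[F:\Q]}q_{S_1}^{N\kappa}$, Theorem \ref{exact} gives
\begin{equation}\label{introexact}
|\fn|^{-R(\pi_0)}L(\fn)^{-1}m(\pi_0,f_\fn)=M(\pi_0)\,f^H_{S_1}(1)+O\big(|\fn|^{-1}q_{S_1}^{4N^2\kappa}\big).
\end{equation}
Here $L(\fn)$ is an explicit Euler product, $M(\pi_0)$ is an explicit constant, and $f^H_{S_1}$ is the transfer of $f_{S_1}$ to a product $H$ of definite unitary groups.

\subsubsection{Comparison with the original statements}
The factor $L(\fn)$ differs from the one printed in \cite{DGG22} by a product $\prod_{v|\fn}(1+O(q_v^{-2}))$. This correction is necessary, as we explain in \S\ref{comparison}. We also drop the assumption that $\fn$ is prime to $6$. Finally, the proof yields \eqref{introupper} with exponent $R_0(\pi_0)+\eps$, where $R_0(\pi_0)\le R(\pi_0)$ is the exponent conjectured in \cite[\S9.6]{DGG22}. That improvement comes from a local estimate which is essentially the one in \cite{DGM25}.

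\subsubsection{Conditionality}
Like \cite{DGG22}, we assume the endoscopic classification for unitary groups as stated in \cite{Mok15} and \cite[Thms 1.6.1, 1.7.1]{KMSW14}. The latter defers part of its proofs to sequels. We apply the classification to $G$ and to quasisplit and definite unitary groups of rank at most $N$.

\subsection{Summary of Argument}
We use only the conclusions of the classification and never return to the stable trace formula. The multiplicity formula writes $m(\pi_0,f_\fn)$ as a sum over parameters $\psi=\bigoplus_i\tau_i[d_i]$. These fall into finitely many shapes, and within a shape the cuspidal representations $\tau_i$ vary independently. At a split prime dividing $\fn$, the packet of $\psi$ is a single induced representation, so its fixed vectors can be counted one block at a time.

For \eqref{introupper} we discard the sign condition in the multiplicity formula and bound the Hecke operator by its $L^1$-norm. Every term is then non-negative. A local inequality passes from $\tau_i[d_i]$ to $\tau_i$, and the $\tau_i$ are counted using the linear growth of Betti numbers in finite covers.

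For \eqref{introexact}, the upper bound disposes of all parameters except those of the form $\tau[1]\oplus\bigoplus_d\chi_d[d]$, with $\tau$ on $\GL_r$ and the $\chi_d$ characters. On these the sign condition depends only on the shape. The remaining sum over $(\tau,(\chi_d))$ makes no reference to $G_\infty$, so we may compute it on any unitary group to which these representations descend. We choose the group of the form $\sum x_i\bar x_i$, which is compact at infinity and unramified at all finite places. At large level only the identity contributes to its trace formula. The unwanted spectral terms are controlled by the upper bound, which is already proved, so there is no induction on the rank.

The proof therefore needs no pseudocoefficients, hyperendoscopy, trace-positive test functions, or estimates for orbital integrals, and it uses neither \cite{Art89} nor the asymptotics of \cite{ST16}. No result of \cite{DGG22} is used.

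\subsubsection{Sources of the ideas}
The shapes and exponents are those of \cite{DGG22}. The plan of the upper bound is the one that \cite{MS19} follows for $U(N-1,1)$, and the removal of signs in \eqref{packetsum} is a local form of the main device of \cite{Ger21}. Lemma \ref{generic} is proved for supercuspidals, in slightly different form, in \cite[Lem A.1]{MS19}. That proof uses Lapid's support theorem \cite{Lap19}, which rests on the $\GL_T\times\GL_T$ functional equation. We use the $\GL_T\times\GL_{T-1}$ equation, in the manner of \cite{JPSS81}, and treat all generic representations at once. Lemma \ref{speh} is the mirabolic restriction argument of \cite[\S3.2]{DGM25}, applied to tempered representations instead of supercuspidals. Definite groups were used to count cusp forms on general linear groups, at level one, by Chenevier and Renard \cite{CR15}.

\subsubsection{Outline of the paper}
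Section \ref{secclass} states what we need from the classification, and \S\ref{secshapes} treats shapes. The local bounds are in \S\ref{seclocal}. We bound the contribution of an arbitrary shape in \S\ref{secupper} and evaluate the dominant ones in \S\ref{secexact}. The main theorems follow in \S\ref{secmain}.

\subsection{Notation}\label{notation}
\begin{itemize}
\item For a finite place $v$ of $F$, we write $\cO_v,\fp_v,\varpi,q_v$ as usual and $E_v=E\otimes_FF_v$. We fix a place $w$ of $E$ above each $v$.
\item $S_0$ is a finite set of finite places outside which $E/F$ and $G$ are unramified, and $\varphi_{S_0}$ is a test function on $G_{S_0}$.
\item For finite $v\notin S_0$, $K_v$ is a hyperspecial subgroup of volume $1$. It is the stabilizer of a lattice $\Lambda_v\subset E_w^N$. If $v$ splits, $w$ identifies $(G_v,K_v)$ with $(\GL_N(F_v),\GL_N(\cO_v))$.
\item $\mathscr H(G_v)^{\le\kappa}$ is the space of bi-$K_v$-invariant functions supported on the $g$ with $\fp_v^\kappa\Lambda_v\subset g\Lambda_v\subset\fp_v^{-\kappa}\Lambda_v$.
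\item $S_1$ is a finite set of finite places disjoint from $S_0$, $q_{S_1}=\prod_{v\in S_1}q_v$, and $f_{S_1}\in\bigotimes_{v\in S_1}\mathscr H(G_v)^{\le\kappa}$ is scaled so that $\|f_{S_1}\|_\infty\le1$.
\item $\fn=\prod\fp_v^{n_v}$ is divisible only by split primes outside $S=S_0\cup S_1$. We put $f_\fn=\varphi_{S_0}f_{S_1}\bar\1_{K^S(\fn)}$, where $K^S(\fn)$ is the principal congruence subgroup away from $S$ and $\bar\1$ is an indicator function divided by its integral.
\item $\Gamma_m(\fn)=\prod_{v|\fn}\prod_{j=1}^m(1-q_v^{-j})$. Thus $|\GL_m(\cO_F/\fn)|=|\fn|^{m^2}\Gamma_m(\fn)$, and $\Gamma_m(\fn)\asymp\Gamma_1(\fn)$ for $m\ge1$.
\item $\times$ is normalized parabolic induction and $\nu=|\det|$. For tempered $\tau$, the Speh representation $\tau[d]$ is the unique irreducible subrepresentation of $\tau\nu^{(1-d)/2}\times\dots\times\tau\nu^{(d-1)/2}$.
\end{itemize}
Implied constants may depend on $G$, $\pi_0$, $\varphi_{S_0}$, and $\eps$, but never on $\fn$, $S_1$, $\kappa$, or $f_{S_1}$. A lattice between $\fp_v^\kappa\Lambda_v$ and $\fp_v^{-\kappa}\Lambda_v$ has $N$ generators, so there are at most $q_w^{2\kappa N^2}$ such lattices. Hence
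\begin{equation}\label{L1}
\|f_{S_1}\|_1\le q_{S_1}^{4N^2\kappa}.
\end{equation}

\section{Input from the Classification}\label{secclass}

\subsection{Global Parameters}
A conjugate self-dual cuspidal representation of $\GL_T(\A_E)$ has sign $+1$ if it is conjugate-orthogonal and $-1$ if it is conjugate-symplectic. We use the standard base change embedding. A \emph{parameter} for $U(N)$ is then a formal sum $\psi=\bigoplus_{i=1}^k\tau_i[d_i]$ of distinct terms, where $\tau_i$ is such a representation of rank $T_i$ and sign $(-1)^{N-d_i}$, and $\sum T_id_i=N$. Its centralizer is $S_\psi=\{\pm1\}^k$. We call $\psi$ \emph{cuspidal} if $\psi=\tau[1]$.

Fix a Whittaker datum for $U(N)$ and realize $G$ as an extended pure inner twist. Each localization $\psi_v$ has a packet $\Pi_{\psi_v}$, a finite multiset of representations $\pi_v$ of $G_v$, and each $\pi_v$ carries a character $\eta_{\pi_v}$ of the local centralizer $S_{\psi_v}\supset S_\psi$. If $\psi_v$ is bounded, meaning that every $\tau_{i,v}$ is tempered, the $\pi_v$ are irreducible and unitary.

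\begin{thm}[Multiplicity formula, {\cite[Thm 1.7.1]{KMSW14}}]\label{AMF}
The discrete spectrum of $G$ is the direct sum, over all parameters $\psi$, of the $\pi\in\bigotimes'_v\Pi_{\psi_v}$ such that $\prod_v\eta_{\pi_v}|_{S_\psi}=\eps_\psi$. Both sides of this condition are characters of $S_\psi/\{\pm1\}$.
\end{thm}

The condition is empty when $\psi$ is cuspidal. Arthur's character $\eps_\psi$ is built from the constituents of the adjoint representation whose $\SL_2$-factor has even dimension. If all the $d_i$ are odd there are no such constituents, and $\eps_\psi=1$.

Twisting by the following character reverses signs.

\begin{lem}\label{mu}
The quadratic character $\omega_{E/F}$ extends to a unitary character $\mu$ of $E^\times\bs\A_E^\times$ that is unramified above every finite place unramified in $E/F$.
\end{lem}

\begin{proof}
Let $U$ be the product of the $\cO_{E_v}^\times$ over those places. Suppose $x=eu\in\A_F^\times$ with $e\in E^\times$ and $u\in U$. Then $e$ is real at infinity, so $e\in F$ and $\omega_{E/F}(x)=\omega_{E/F}(u)=1$. Thus $\omega_{E/F}$ extends to a character of the closed subgroup $\A_F^\times E^\times U$ that is trivial on $E^\times U$, and from there to $\A_E^\times$.
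\end{proof}

\subsection{Packets at Finite Places}
Let $v$ be finite and $\psi_v$ bounded. If $v\notin S_0$ splits, then
\begin{equation}\label{splitpacket}
\Pi_{\psi_v}=\{\tau_{1,w}[d_1]\times\dots\times\tau_{k,w}[d_k]\},
\end{equation}
and the character of this member is trivial if the inner twist is trivial at $v$.

\subsubsection{Character identities}
Let $\theta$ be the involution of $\GL_N(E_v)$ that defines $U(N)_v$. The irreducible unitary representation $\pi_{\psi_v}=\tau_{1,v}[d_1]\times\dots\times\tau_{k,v}[d_k]$ has a normalized unitary involution $A$ intertwining it with $\pi_{\psi_v}\circ\theta$. Put $\ttr_{\psi_v}(h)=\tr(\pi_{\psi_v}(h)A)$.

\begin{thm}[{\cite[Thm 3.2.1, Prop 3.1.1]{Mok15}, \cite[Thm 1.6.1]{KMSW14}}]\label{charid}\leavevmode
\begin{enumerate}[(a)]
\item Each test function $h$ on $\GL_N(E_v)$ has a transfer $h^U$ on $U(N)_v$, and every test function on $U(N)_v$ is a transfer. For all bounded $\psi_v$ we have $\ttr_{\psi_v}(h)=\tr_{\psi_v}(h^U)$, where $\tr_{\psi_v}$ is a signed sum of the characters in the packet for $U(N)_v$.
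\item Let $s_\psi$ be the image of $-1\in\SL_2$. If $(G',\psi'_v)$ is the endoscopic pair attached to a semisimple $s\in S_{\psi_v}$ and $f^{G'}$ is a transfer of $f$, then
\[
\sum_{\pi\in\Pi_{\psi_v}}\eta_\pi(ss_\psi)\tr\pi(f)=\pm\tr_{\psi'_v}(f^{G'}),
\]
where $\pm$ is the Kottwitz sign of $G_v$.
\end{enumerate}
\end{thm}

Take $s=s_\psi$ in (b). Since $s_\psi^2=1$, all coefficients on the left equal $1$. The group $G'$ is $U(N_1)\times U(N_2)$ with $N_1=\sum_{d_i\text{ odd}}T_id_i$, and its parameter has components
\[
\psi^1=\mu^{-N_2}\otimes\bigoplus_{d_i\text{ odd}}\tau_i[d_i],\qquad
\psi^2=\mu^{-N_1}\otimes\bigoplus_{d_i\text{ even}}\tau_i[d_i].
\]
Writing $f^{G'}$ as a sum of products and applying (a), we get
\begin{equation}\label{packetsum}
\sum_{\pi\in\Pi_{\psi_v}}\tr\pi(f)=\sum_j\ttr_{\psi^1_v}(h^1_j)\,\ttr_{\psi^2_v}(h^2_j)
\end{equation}
for finitely many functions $h^1_j,h^2_j$ that depend only on $f$ and $N_1$.

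\subsubsection{Unramified places}\label{unramified}
Let $v\notin S_0$. We record an unramified representation of $G_v$ by the multiset $c$ of Satake eigenvalues of its base change to $\GL_N(E_w)$. For split $v$ this is an arbitrary multiset $\{x_1,\dots,x_N\}$. For inert $v$ it is $\{x_j^{\pm1}:j\le N/2\}$, together with $1$ if $N$ is odd. The Satake transform $\hat f(c)$ of a spherical function $f$ is a Weyl-invariant Laurent polynomial in the $x_j$. Because the transform is triangular for the dominance order, $f\in\mathscr H(G_v)^{\le\kappa}$ if and only if all exponents in $\hat f$ have absolute value at most $\kappa$.

We call $\psi_v$ unramified if every $\tau_{i,v}$ is, and then write $c(\psi_v)$ for the Satake eigenvalues of $\pi_{\psi_v}$ at $w$. The following is standard; compare \cite[Lem 4.1.1]{Tai17}.

\begin{lem}\label{spherical}
If $\psi_v$ is ramified, $\Pi_{\psi_v}$ has no $K_v$-spherical member. Otherwise it has exactly one, whose Satake parameter is $c(\psi_v)$. In particular $|\hat f(c(\psi_v))|\le\|f\|_1$ for spherical $f$.
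\end{lem}

\begin{proof}
For spherical $f$, the fundamental lemmas for Hecke algebras \cite{Hal95,LMW18} let us take spherical functions in \eqref{packetsum}. Its right side is then $0$ if $\psi_v$ is ramified, and otherwise $u\hat f(c(\psi_v))$ with $|u|=1$ and $u$ independent of $f$. The choice $f=\1_{K_v}$ counts the spherical members and shows that $u=1$. The last claim holds because the members are unitary.
\end{proof}

If the inner twist is trivial at $v$ and $K_v$ is compatible with the Whittaker datum, the spherical member has trivial character \cite[Thm 2.5.1]{Mok15}.

\subsection{Packets at Real Places}\label{real}
Let $G_v=U(p,q)$ and suppose that $\psi_v$ restricts to $\bigoplus_j(z/\bar z)^{a_j}\boxtimes[n_j]$ on $\C^\times\times\SL_2$. Its infinitesimal character is the union of the \emph{segments} $\{a_j+\frac{n_j+1}2-l:1\le l\le n_j\}$. Assume that it is regular integral, meaning that the segments are disjoint and lie in $\frac{N-1}2+\Z$. List the segments in decreasing order.

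By \cite{AMR18,MR19}, $\Pi_{\psi_v}$ is the Adams--Johnson packet \cite{AJ87}. It is multiplicity free, and its members are the cohomological representations $\pi_B$ indexed by the sequences $B=((p_j,q_j))_j$ of non-negative integers with $p_j+q_j=n_j$ and $\sum p_j=p$. Call the $j$th segment \emph{compact} for $B$ if $p_jq_j=0$. For a fixed infinitesimal character, $\pi_B\cong\pi_{B'}$ if and only if $B$ and $B'$ agree after every compact segment is cut into singletons \cite{VZ84,Tra01}. In particular the non-compact segments depend only on the representation.

\section{Shapes}\label{secshapes}

\subsection{Definitions}

\begin{dfn}
A \emph{block} is a triple $b=(T,d,\lb)$ with $T,d\ge1$, where $\lb$ assigns to each $v|\infty$ a set $\lb_v$ of $T$ elements of $\frac{N-d}2+\Z$. Let $\cC(b)$ be the set of conjugate self-dual cuspidal representations of $\GL_T(\A_E)$ of sign $(-1)^{N-d}$ whose parameter at each $v|\infty$ is $\bigoplus_{a\in\lb_v}(z/\bar z)^a$.

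A \emph{shape} is an unordered list $\Delta$ of blocks $b_i=(T_i,d_i,\lb_i)$ with $\sum T_id_i=N$ such that
\[
\psi^\Delta_v:=\bigoplus_i\bigoplus_{a\in\lb_{i,v}}(z/\bar z)^a\boxtimes[d_i]
\]
has regular infinitesimal character for each $v|\infty$. We write $\psi\in\Delta$ if $\psi=\bigoplus\tau_i[d_i]$ with $\tau_i\in\cC(b_i)$.
\end{dfn}

These are the refined shapes of \cite{DGG22}, with the signs omitted because $N$ and $d_i$ determine them. By regularity, the parameters $\psi\in\Delta$ correspond bijectively to the tuples in $\prod_i\cC(b_i)$.

Suppose that $\psi$ has regular integral infinitesimal character at infinity, as it does when $\pi_0\in\Pi_{\psi_\infty}$. Each $\tau_i$ is then regular algebraic after a twist by a power of $\mu$. It is therefore tempered at the infinite places \cite[Lem 4.9]{Clo90} and at the finite places \cite[Thm 1.2]{Car12}; see also \cite[Lem 6.1]{MS19}. So $\psi$ has a shape and every $\psi_v$ is bounded.

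Let $\Delta(\pi_0)$ be the finite set of shapes with $\pi_0\in\Pi_{\psi_\infty^\Delta}$. Theorem \ref{AMF} gives
\begin{equation}\label{decomp}
m(\pi_0,f)=\sum_{\Delta\in\Delta(\pi_0)}m_\Delta(\pi_0,f),
\end{equation}
where $m_\Delta$ collects the terms with $\psi\in\Delta$. The $i$th factor of $S_\psi$ acts at infinity on the segments coming from $b_i$. Hence $\prod_{v|\infty}\eta_{\pi_{0,v}}|_{S_\psi}$ depends only on $\Delta$ and $\pi_0$. We set $\delta(\Delta)=1$ if this character is trivial and $\delta(\Delta)=0$ otherwise.

\subsection{Growth Rates}
The exponents of \cite[Cor 9.4.4, \S9.6]{DGG22} can be written as
\[
R(\Delta)=\frac{N^2}2+\sum_ig(T_i,d_i),\qquad R_0(\Delta)=\frac{N^2}2+\sum_ig_0(T_i,d_i),
\]
where $g_0(T,d)=\frac12T(T+1-d^2)$ and
\[
g(T,d)=\begin{cases}
1-d^2/2&T=1,\\
3-d&T=2,\\
5-(\tfrac12-10^{-100})d&T=3,\ d>1,\\
T^2d/2&\text{otherwise}.
\end{cases}
\]
Inspecting the four cases shows that
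\begin{equation}\label{gcompare}
g_0(T,d)\le g(T,d)\le T^2d/2,\qquad g_0(T,d)<g(T,d)\ \text{ if }T,d\ge2.
\end{equation}
Let $R(\pi_0)$ and $R_0(\pi_0)$ be the maxima of $R$ and $R_0$ on $\Delta(\pi_0)$. Let $\Delta^{\max}(\pi_0)$ be the subset on which $R$ is maximal.

\subsection{Dominant Shapes}
Let $\cD$ be a set of odd integers $d\ge3$ with $r:=N-\sum_{d\in\cD}d\ge0$. A shape has \emph{type $\cD$} if it is of the form
\[
(r,1,\lb),\ (1,d,\lb_d)_{d\in\cD},
\]
where the first block is omitted if $r=0$. For such a shape $R(\Delta)$ equals
\[
R_\cD:=|\cD|+\frac12\Big(N^2+r^2-\sum_{d\in\cD}d^2\Big).
\]

\begin{lem}\label{gap}
Suppose that every element of $\cD$ occurs among the $d_i$ of a shape $\Delta$. Then either $\Delta$ has type $\cD$ or $R(\Delta)\le R_\cD-1$.
\end{lem}

\begin{proof}
For each $d\in\cD$, mark one block with $d_i=d$. For a marked block put $m_i=(T_i-1)d_i$ and $e_i=g(T_i,d_i)-g(1,d_i)$. For an unmarked block put $m_i=T_id_i$ and $e_i=g(T_i,d_i)$. Then $\sum m_i=r$, so
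\[
R_\cD-R(\Delta)=\sum_{i<j}m_im_j+\sum_i\big(m_i^2/2-e_i\big).
\]
The term $m^2/2-e$ vanishes for a marked block with $T=1$ and for an unmarked block with $d=1$. For every other block it is at least $1$, by \eqref{gcompare}:
\begin{itemize}
\item if the block is unmarked and $d\ge2$, it is at least $T^2d(d-1)/2$;
\item if the block is marked and $T=2$, it equals $d-2$;
\item if the block is marked and $T\ge3$, it is at least $1+\frac12Td\big((T-2)d-T\big)$.
\end{itemize}
So if $R_\cD-R(\Delta)<1$, all these terms vanish and there is at most one unmarked block. This means that $\Delta$ has type $\cD$.
\end{proof}

\begin{dfn}\label{GSK}
Following \cite{DGG22}, $\pi_0$ is \emph{odd GSK-maxed} if $\Delta(\pi_0)\ne\emptyset$ and, for each $v|\infty$, the non-compact segments of $\pi_{0,v}$ have distinct odd lengths. Let $\cD(\pi_0)$ be the set of lengths that occur in this way for at least one $v$.
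\end{dfn}

\begin{cor}\label{dominant}
Let $\pi_0$ be odd GSK-maxed and $\cD=\cD(\pi_0)$. Then $R(\pi_0)=R_\cD$, and $\Delta^{\max}(\pi_0)$ consists of the shapes of type $\cD$ in $\Delta(\pi_0)$. All other $\Delta\in\Delta(\pi_0)$ satisfy $R(\Delta)\le R_\cD-1$.
\end{cor}

\begin{proof}
By \S\ref{real}, every $\Delta\in\Delta(\pi_0)$ satisfies the hypothesis of Lemma \ref{gap}. It remains to find one of type $\cD$. Start from any $\Delta\in\Delta(\pi_0)$. For each $v|\infty$ and each $d\in\cD$, keep one segment of $\psi_v^\Delta$ of length $d$, choosing the non-compact one if there is one. The remaining segments are compact, and we cut them into singletons. The new segments define a shape of type $\cD$, which lies in $\Delta(\pi_0)$ by \S\ref{real}.
\end{proof}

\section{Local Bounds}\label{seclocal}

\subsection{Split Places}
In this subsection we write $\GL_m$ for $\GL_m(F_v)$ and drop $v$ from $\cO_v,\fp_v,q_v$. Let $N_m$ be the upper unitriangular subgroup and $P_m$ the mirabolic subgroup of matrices with last row $(0,\dots,0,1)$. Whittaker models are taken for an additive character of conductor $\cO$. For $n\ge1$ let $K(n)=1+\fp^nM_m(\cO)$ and $a_n(\rho)=\dim\rho^{K(n)}$. For a representation $\rho$ of $\GL_m(\A_E)$, put $a_\fn(\rho)=\prod_{v|\fn}a_{n_v}(\rho_w)$.

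The flag variety of type $(m_1,\dots,m_k)$, where $\sum m_i=m$, has
\[
I_{(m_i)}(\fn)=|\fn|^{\frac12(m^2-\sum m_i^2)}\frac{\Gamma_m(\fn)}{\prod_i\Gamma_{m_i}(\fn)}
\]
points over $\cO_F/\fn$. Since $K(n)$ is normal in $\GL_m(\cO)$, the Iwasawa decomposition gives
\begin{equation}\label{induced}
a_n(\rho_1\times\dots\times\rho_k)=I_{(m_i)}(\fp^n)\prod_ia_n(\rho_i).
\end{equation}

\subsubsection{Generic representations}
We use three facts about an irreducible generic representation $\tau$ of $\GL_T$, where $T\ge2$. We embed $\GL_{T-1}$ in the upper left corner.
\begin{enumerate}[(W1)]
\item A Whittaker function $W$ of $\tau$ is determined by its restriction to $\GL_{T-1}$ \cite[Thm 4.9]{BZ77}.
\item Let $W'$ be a Whittaker function, for the opposite character, of an irreducible generic representation $\sigma$ of $\GL_{T-1}$. Then
\[
Z(s,W,W')=L(s,\tau\times\sigma)^{-1}\int_{N_{T-1}\bs\GL_{T-1}}W(g)W'(g)|\det g|^{s-1/2}\,dg
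\]
is a Laurent polynomial in $X=q^{-s}$, and $L(s,\tau\times\sigma)^{-1}\in\C[X]$. Put $\widetilde W(g)=W(w_0\,{}^tg^{-1})$ with $w_0$ the long Weyl element. Then
\[
Z(1-s,\widetilde W,\widetilde W')=cX^fZ(s,W,W'),
\]
where $c\ne0$ and $f\ge0$ is the conductor of the pair \cite[Thm 2.7]{JPSS83}.
\item A smooth function on $\GL_{T-1}$ that transforms like $W$ under $N_{T-1}$, has compact support modulo $N_{T-1}$, and pairs to zero with all such $W'$ is zero \cite[\S3]{JPSS81}.
\end{enumerate}

\begin{lem}\label{generic}
Every irreducible generic representation $\tau$ of $\GL_T$ satisfies
\[
a_n(\tau)\le(nT^2)^{T-1}q^{nT(T-1)/2}.
\]
\end{lem}

\begin{proof}
We may assume $T\ge2$. Put $M=nT(T-1)/2$, and let $W$ be a $K(n)$-invariant Whittaker function. Write $g\in\GL_{T-1}$ as $u\diag(\varpi^{t_1},\dots,\varpi^{t_{T-1}})k$ with $u\in N_{T-1}$ and $k\in\GL_{T-1}(\cO)$, and set $t_T=0$. If $W(g)\ne0$, invariance under $k^{-1}(N_T\cap K(n))k$ forces
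\begin{equation}\label{support}
t_i-t_{i+1}\ge-n\ \text{ for all }i,\qquad\text{hence}\qquad v(\det g)=\sum_ii(t_i-t_{i+1})\ge-M.
\end{equation}
The same holds for $\widetilde W$, which is also $K(n)$-invariant. Thus $Z(1-s,\widetilde W,\widetilde W')$ contains no power of $X$ above $X^M$. By (W2), neither does $Z(s,W,W')$.

Now suppose that $W(g)=0$ whenever $v(\det g)\le M$. Then $Z(s,W,W')$ lies in $X^{M+1}\C[[X]]$, so it is zero for every $W'$. By \eqref{support}, the restriction of $W$ to each level set of $v(\det g)$ has compact support modulo $N_{T-1}$. Comparing coefficients and applying (W3) and (W1) gives $W=0$.

Therefore $W$ is determined by its values at the $g$ that satisfy \eqref{support} and $v(\det g)\le M$. These involve at most $(2M+1)^{T-1}\le(nT^2)^{T-1}$ vectors $(t_i)$. For each of them it is enough to let $k$ run over $N_{T-1}(\cO/\fp^n)\bs\GL_{T-1}(\cO/\fp^n)$, which has at most $q^M$ elements.
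\end{proof}

\subsubsection{Speh representations}
For a smooth $P_m$-module $Y$, the derivative $Y^{(j)}$ is the space of coinvariants for the unipotent radical of type $(m-j,j)$ and for the Whittaker character of the lower right $N_j$. It is a $\GL_{m-j}$-module and is exact in $Y$. Let $\pi$ be an irreducible representation of $\GL_m$, and let $j$ be maximal with $\pi^{(j)}\ne0$. Then $\pi^{(j)}$ is irreducible, and $Y^{(j)}\ne0$ for every non-zero $P_m$-submodule $Y\subset\pi$ \cite[Thm 8.1, Cor 6.8]{Zel80}.

For $\pi=\tau[d]$ with $\tau$ tempered on $\GL_T$, the maximal $j$ is $T$. This follows from \cite[Thm 8.1]{Zel80}, because the Zelevinsky multisegment of $\tau[d]$ has one segment centered at each member of the cuspidal support of $\tau$ \cite{Tad86}.

\begin{lem}\label{speh}
If $\tau$ is an irreducible tempered representation of $\GL_T$ and $d\ge2$, then
\[
a_n(\tau[d])\le4q^{nT(T-1)(d-1)}a_n(\tau[d-1])\,a_n(\tau).
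\]
\end{lem}

\begin{proof}
Put $m=Td$, $\rho=\tau[d-1]\nu^{-1/2}$, and $\rho'=\tau\nu^{(d-1)/2}$. By its definition, $\pi=\tau[d]$ is a subrepresentation of $\rho\times\rho'$. So its vectors are functions $\phi:\GL_m\to\rho\otimes\rho'$.

We claim that the $P_m$-submodule $Y=\{\phi\in\pi:\phi|_{P_m}=0\}$ is zero. Evaluation at $1$ maps $\pi$ onto the irreducible module $\rho\otimes\rho'$. Composing it with a Whittaker functional of $\rho'$ gives a non-zero map on $\pi^{(T)}$ that kills $Y^{(T)}$. So $Y^{(T)}$ is a proper submodule of $\pi^{(T)}$. By the facts above, $Y^{(T)}=0$ and then $Y=0$.

Since $P_m$ is the product of its upper triangular subgroup and $\GL_{m-1}(\cO)$, a vector $\phi$ is determined by its restriction to $\GL_{m-1}(\cO)$. If $\phi$ is $K(n)$-invariant, it is determined by its values at
\[
I_{(m-T,T-1)}(\fp^n)\le4q^{n(T-1)(m-T)}
\]
points of that group, where we used $\prod_{j\ge1}(1-2^{-j})>1/4$. Each value lies in $\rho^{K(n)}\otimes\rho'^{K(n)}$.
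\end{proof}

\begin{cor}\label{weight}
For a block $b=(T,d,\lb)$, all $\tau\in\cC(b)$, and all $\eps>0$,
\[
a_\fn(\tau[d])\ll|\fn|^{\frac12T(T-1)(d^2-1)+\eps}a_\fn(\tau),
\]
uniformly in $\tau$. If $T=1$ or $d=1$, then $a_\fn(\tau[d])=a_\fn(\tau)$.
\end{cor}

\begin{proof}
Iterate Lemma \ref{speh}, and apply Lemma \ref{generic} to $d-1$ of the $d$ resulting factors $a_n(\tau_w)$. This gives
\[
a_n(\tau_w[d])\le\big(4(nT^2)^{T-1}\big)^{d-1}q^{\frac n2T(T-1)(d^2-1)}a_n(\tau_w).
\]
Multiply over $v|\fn$ and use the divisor bound. If $T=1$, then $\tau[d]=\tau\circ\det$, which gives the last claim.
\end{proof}

\subsection{Ramified Places}
Let $v\in S_0$ and $\ell\ge1$. A representation of $\GL_m(E_v)$ \emph{has level $\ell$} if it has a non-zero vector fixed by the $\theta$-stable group $J=1+\fp_v^\ell M_m(\cO_{E_v})$. By Bernstein \cite{Ber74}, the Hecke algebra of $J$ is finitely generated, and $\dim\rho^J$ is bounded as $\rho$ runs over the irreducible representations. All parameters in the next lemma are assumed bounded at $v$.

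\begin{lem}\label{ramified}\leavevmode
\begin{enumerate}[(a)]
\item Let $U_v\subset G_v$ be open and compact. Then $\sum_{\pi\in\Pi_{\psi_v}}\dim\pi^{U_v}$ is bounded independently of $\psi$. There is an $\ell$ such that this sum vanishes unless every $\tau_{i,v}$ has level $\ell$.
\item Given $T$ and $\ell$, there is an open compact $U'_v\subset U(T)_v$ with the following property. If $\tau$ is a cuspidal parameter for $U(T)$ and $\tau_v$ has level $\ell$, then some member of $\Pi_{\tau_v}$ has a non-zero $U'_v$-fixed vector.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \eqref{packetsum} to $f=\bar\1_{U_v}$. As $N_1$ varies, only finitely many functions $h$ appear on the right. Choose $\ell$ so that they are all bi-$J$-invariant and $\mu_v$ has level $\ell$. Each factor on the right is at most $\|h\|_1\dim(\pi_{\psi^i_v})^J$ in absolute value, which is bounded. If the sum is non-zero, both $\pi_{\psi_v^1}$ and $\pi_{\psi_v^2}$ have level $\ell$. By \eqref{induced} over $E_v$, so does every $\tau_{i,v}$.

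(b) Let $C$ bound $\dim\rho^J$, and let $h_1,\dots,h_t$ be the words of length at most $C^2$ in a finite set of generators of the Hecke algebra. The span of the words of length at most $j$ in $\End(\tau_v^J)$ grows strictly with $j$ until it is the image of the whole algebra. By Burnside's theorem, the $h_i$ therefore span $\End(\tau_v^J)$. The involution $A$ preserves $\tau_v^J\ne0$, so $\ttr_{\tau_v}(h_i)\ne0$ for some $i$. By Theorem \ref{charid}(a), some member of $\Pi_{\tau_v}$ has non-zero trace on $h_i^U$. It is enough to choose $U'_v$ so that $h_1^U,\dots,h_t^U$ are bi-invariant under it.
\end{proof}

\section{Level-Aspect Bounds: General Shapes}\label{secupper}

\subsection{Counting Cusp Forms}
For a block $b=(T,d,\lb)$, let $\cC(b,\ell,\fn)$ be the set of $\tau\in\cC(b)$ that have level $\ell$ at each $v\in S_0$ and are unramified at all other finite $v\nmid\fn$.

\begin{prop}\label{cuspcount}
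For fixed $b$ and $\ell$,
\[
\sum_{\tau\in\cC(b,\ell,\fn)}a_\fn(\tau)\ll|\fn|^{T^2}\Gamma_1(\fn).
\]
\end{prop}

\begin{proof}
After twisting by a power of $\mu$ and enlarging $\ell$, we may assume that the $\tau$ are cuspidal parameters for the quasisplit group $U(T)$. They share a discrete series packet at infinity. Fix a member $\sigma_\infty$, which has cohomology with coefficients in some finite-dimensional $V$.

Let $U(\fn)$ be the product of the groups $U_v'$ of Lemma \ref{ramified}(b) with the principal congruence subgroup of level $\fn$ away from $S_0$. By that lemma, Lemma \ref{spherical}, and \eqref{splitpacket}, the packet of each $\tau$ has a member $\sigma$ with component $\sigma_\infty$ and $\dim(\sigma^\infty)^{U(\fn)}\ge a_\fn(\tau)$. By Theorem \ref{AMF}, these $\sigma$ are distinct summands of the discrete spectrum. They are cuspidal because $\sigma_\infty$ is tempered \cite{Wal84}, and cuspidal cohomology injects into cohomology \cite{Bor81}.

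Fix a neat open subgroup $U_0\subset U(\cO_F)$, and let $Y(U)$ denote the locally symmetric space of level $U$. We have shown that the sum is at most $\dim H^*(Y(U_0\cap U(\fn)),V)$. The space $Y(U_0)$ has the homotopy type of a finite complex \cite{BS73}, and $Y(U_0\cap U(\fn))$ covers it with degree at most $|\GL_T(\cO_F/\fn)|\le|\fn|^{T^2}\Gamma_1(\fn)$. Counting cells finishes the proof.
\end{proof}

\subsection{The Bound for One Shape}

\begin{prop}\label{shapebound}
For $\Delta\in\Delta(\pi_0)$,
\[
m_\Delta(\pi_0,f_\fn)\ll|\fn|^{R(\Delta)}\Gamma_1(\fn)\|f_{S_1}\|_1.
\]
The same holds with exponent $R_0(\Delta)+\eps$ for any $\eps>0$.
\end{prop}

\begin{proof}
Let $U=\prod_vU_v$ be the principal congruence subgroup of level $\fn$ away from $S_0$, and at $S_0$ a fixed group under which $\varphi_{S_0}$ is bi-invariant. For unitary $\pi$ we have $|\tr\pi^\infty(f_\fn)|\le\|\varphi_{S_0}\|_1\|f_{S_1}\|_1\dim(\pi^\infty)^U$. Dropping the sign condition in Theorem \ref{AMF} gives
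\[
m_\Delta(\pi_0,f_\fn)\ll\|f_{S_1}\|_1\sum_{\psi\in\Delta}\ \prod_{v\nmid\infty}\ \sum_{\pi_v\in\Pi_{\psi_v}}\dim\pi_v^{U_v}.
\]
Apply Lemma \ref{ramified}(a) at $S_0$, formulas \eqref{splitpacket} and \eqref{induced} at $v|\fn$, and Lemma \ref{spherical} elsewhere. If $\Delta$ has blocks $b_1,\dots,b_k$, the sum over $\psi$ is
\[
\ll I_{(T_id_i)}(\fn)\prod_{i=1}^k\ \sum_{\tau\in\cC(b_i,\ell,\fn)}a_\fn(\tau[d_i]).
\]
Now use Corollary \ref{weight} and Proposition \ref{cuspcount}. The Euler factors multiply to $\asymp\Gamma_1(\fn)^{1-k}\Gamma_1(\fn)^k=\Gamma_1(\fn)$. Up to $\eps$, the exponent of $|\fn|$ is
\[
\frac12\Big(N^2-\sum_iT_i^2d_i^2\Big)+\sum_i\Big(T_i^2+\frac12T_i(T_i-1)(d_i^2-1)\Big)=R_0(\Delta).
\]
The $\eps$ is needed only if some block has $T_i,d_i\ge2$. In that case $R_0(\Delta)<R(\Delta)$ by \eqref{gcompare}.
\end{proof}

\section{Level-Aspect Asymptotics: Dominant Shapes}\label{secexact}

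\subsection{Setup}\label{setup}
Assume that $S_0=\emptyset$. Then $E/F$, $G$, and $\mu$ are unramified at all finite places. We normalize as in \cite{DGG22}: the inner twist is trivial at every finite place, and each $K_v$ is compatible with the Whittaker datum. (For even $N$ the underlying Hermitian space is already split at every finite place. For odd $N$ one rescales it.)

Fix $\cD$ and $r=N-\sum_{d\in\cD}d$. Let $H_r$ be the unitary group of the form $\sum x_i\bar x_i$ on $E^r$, and put
\[
H=H_r\times U(1)^\cD.
\]
The group $H_\infty$ is compact. The lattice $\cO_E^{r+|\cD|}$ is self-dual, so its stabilizer $K^H\subset H(\A^\infty)$ is hyperspecial at every finite place. Give $H_\infty$ and $K^H$ volume $1$, and define
\[
\mass(H)=\vol(H(F)\bs H(\A)),\qquad J(\fn)=[K^H:K^H(\fn)]=|\fn|^{r^2+|\cD|}\Gamma_r(\fn)\Gamma_1(\fn)^{|\cD|}.
\]
Write $I(\fn)=I_{(r,(d)_{d\in\cD})}(\fn)$. Then
\begin{equation}\label{euler}
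I(\fn)J(\fn)=|\fn|^{R_\cD}L(\fn),\qquad L(\fn):=\Gamma_N(\fn)\prod_{d\in\cD}\frac{\Gamma_1(\fn)}{\Gamma_d(\fn)}\asymp\Gamma_1(\fn).
\end{equation}

A local or global parameter for $H$ is a tuple $\xi=(\xi_1,(\xi_d)_{d\in\cD})$, where $\xi_1$ is a parameter for $U(r)$ and each $\xi_d$ is one for $U(1)$. Put
\[
\iota(\xi)=(\mu^{N-r}\otimes\xi_1)\oplus\bigoplus_{d\in\cD}(\mu^{N-1}\xi_d)[d].
\]
Since each $d$ is odd, the summands have the signs required for $U(N)$. On Satake parameters, $\iota$ is the map
\[
(c,(y_d))\longmapsto\mu_w(\varpi)^{N-r}c\ \sqcup\bigsqcup_{d\in\cD}\big\{\mu_w(\varpi)^{N-1}y_d\,q_w^{(d+1)/2-l}:1\le l\le d\big\}.
\]
Define the spherical function $f^H_{S_1}$ on $H_{S_1}$ by $\hat f^H_{S_1}=\hat f_{S_1}\circ\iota$. The map $\iota$ replaces each of the at most $N$ variables $x_j$ of \S\ref{unramified} by a constant, or by a constant times a variable for $H$. Hence
\begin{equation}\label{degree}
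f^H_{S_1}\in\bigotimes_{v\in S_1}\mathscr H(H_v)^{\le N\kappa}.
\end{equation}
Let $f^H_\fn$ be the product of $f^H_{S_1}$ with the normalized indicator function of $K^H(\fn)$ away from $S_1$.

\subsection{The Trace Formula for a Definite Group}

\begin{lem}\label{definite}
Let $V$ be an irreducible representation of $H_\infty$. If
\begin{equation}\label{large}
|\fn|>(4N)^{[F:\Q]}q_{S_1}^{N\kappa},
\end{equation}
then the sum over automorphic representations $\sigma$ of $H$, with multiplicity, satisfies
\[
\sum_{\sigma\,:\,\sigma_\infty=V}\tr\sigma^\infty(f_\fn^H)=\mass(H)\dim V\cdot f^H_{S_1}(1)\,J(\fn).
\]
\end{lem}

\begin{proof}
Let $h$ be the product of $f_\fn^H$ with the complex conjugate of the character of $V$. Since $H(F)\bs H(\A)$ is compact, the left side equals
\[
\int_{H(F)\bs H(\A)}\sum_{\gamma\in H(F)}h(x^{-1}\gamma x)\,dx.
\]
The term $\gamma=1$ gives the right side. Suppose that $h(x^{-1}\gamma x)\ne0$. View $\gamma$ as a unitary matrix of size $r+|\cD|\le N$, and put $a=\tr(2-\gamma-\gamma^{-1})\in F$. By \eqref{degree} and the congruence condition, $a\in\fn\prod_{v\in S_1}\fp_v^{-N\kappa}$. At each real place the eigenvalues of $\gamma$ lie on the unit circle, so $0\le a\le4N$, with $a=0$ only if $\gamma=1$. If $a\ne0$, taking its norm to $\Q$ contradicts \eqref{large}.
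\end{proof}

\subsection{The Asymptotic for One Shape}
Let $\Delta$ have type $\cD$ and first block $(r,1,\lb)$. Write $\lb_v=\{\lb_{v,1}>\dots>\lb_{v,r}\}$ and define
\[
\dim\Delta=\prod_{v|\infty}\prod_{i<j}\frac{\lb_{v,i}-\lb_{v,j}}{j-i}.
\]

\begin{prop}\label{shapeexact}
If $\Delta\in\Delta(\pi_0)$ has type $\cD$ and \eqref{large} holds, then
\[
\frac{m_\Delta(\pi_0,f_\fn)}{|\fn|^{R_\cD}L(\fn)}=\delta(\Delta)\mass(H)\dim\Delta\cdot f^H_{S_1}(1)+O\big(|\fn|^{-1}\|f_{S_1}\|_1\big).
\]
\end{prop}

\begin{proof}
We first compute on $G$. Let $\psi=\tau[1]\oplus\bigoplus_d\chi_d[d]\in\Delta$. By Lemma \ref{spherical}, $\psi$ contributes only if it is unramified away from $\fn$. In that case its packet has exactly one member that is $\pi_0$ at infinity and spherical away from $\fn$. This member has trivial character at every finite place, and $\eps_\psi=1$. So it occurs with multiplicity $\delta(\Delta)$. By \eqref{splitpacket} and \eqref{induced},
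\begin{equation}\label{onG}
m_\Delta(\pi_0,f_\fn)=\delta(\Delta)I(\fn)\Sigma,\qquad
\Sigma:=\sum_\psi\hat f_{S_1}(c(\psi_{S_1}))\,a_\fn(\tau)\prod_{d\in\cD}a_\fn(\chi_d),
\end{equation}
where $\psi$ runs over the parameters in $\Delta$ that are unramified away from $\fn$.

We now find $\Sigma$ in the spectrum of $H$. Each $\psi\in\Delta$ is $\iota(\xi)$ for $\xi=(\mu^{r-N}\tau,(\mu^{1-N}\chi_d)_d)$. These $\xi$ share a regular integral infinitesimal character. Let $V$ be the irreducible representation of $H_\infty$ that has it. Twisting by $\mu$ only translates each $\lb_v$, so $\dim V=\dim\Delta$ by Weyl's formula. Expand the left side of Lemma \ref{definite} by Theorem \ref{AMF} for $H$, and split it according to whether $\xi_1$ is cuspidal. (If $r=0$, only the first part is present.)

The $\xi$ with $\xi_1$ cuspidal correspond bijectively under $\iota$ to the $\psi\in\Delta$. Their packet at infinity is $\{V\}$, and there is no sign condition. By Lemma \ref{spherical}, \eqref{splitpacket}, and the definition of $f^H_{S_1}$, they contribute exactly $\Sigma$.

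Consider the other $\xi$. If $\xi_{S_1}$ is unramified, then $\iota(\xi_{S_1})$ is a bounded unramified parameter for $G_{S_1}$. So the eigenvalue of $f_{S_1}^H$ is at most $\|f_{S_1}\|_1$ in absolute value, by Lemma \ref{spherical}. Lemma \ref{gap}, in rank $r$ and for the empty set, shows that the shape of $\xi_1$ has $R\le r^2-1$. We count fixed vectors by Proposition \ref{shapebound} for $H_r$ and by Proposition \ref{cuspcount} for each $U(1)$. These $\xi$ therefore contribute
\[
\ll\|f_{S_1}\|_1\,|\fn|^{r^2-1}\Gamma_1(\fn)\big(|\fn|\Gamma_1(\fn)\big)^{|\cD|}\ll\|f_{S_1}\|_1\,|\fn|^{-1}J(\fn).
\]

Lemma \ref{definite} now gives
\[
\Sigma=J(\fn)\Big(\mass(H)\dim\Delta\cdot f^H_{S_1}(1)+O\big(|\fn|^{-1}\|f_{S_1}\|_1\big)\Big).
\]
Substitute this in \eqref{onG} and use \eqref{euler}.
\end{proof}

\section{Limit Multiplicities}\label{secmain}

\subsection{The Main Theorems}

\begin{thm}\label{upper}
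Let $G$ be any inner form of $U(N)$, let $\pi_0$ be cohomological, and let $f_\fn=\varphi_{S_0}f_{S_1}\bar\1_{K^S(\fn)}$ be as in \S\ref{notation}. If $\Delta(\pi_0)=\emptyset$, no discrete automorphic representation has component $\pi_0$ at infinity. Otherwise
\[
m(\pi_0,f_\fn)=O\big(|\fn|^{R(\pi_0)}q_{S_1}^{4N^2\kappa}\big).
\]
The same holds with exponent $R_0(\pi_0)+\eps$ for any $\eps>0$.
\end{thm}

\begin{proof}
Combine \eqref{decomp}, Proposition \ref{shapebound}, and \eqref{L1}.
\end{proof}

\begin{thm}\label{exact}
Assume that $S_0=\emptyset$, with the normalizations of \S\ref{setup}. Let $\pi_0$ be odd GSK-maxed. Define $H$, $f^H_{S_1}$, and $L(\fn)$ from $\cD=\cD(\pi_0)$, so that $R(\pi_0)=R_\cD$. If $|\fn|>(4N)^{[F:\Q]}q_{S_1}^{N\kappa}$, then
\begin{multline*}
|\fn|^{-R(\pi_0)}L(\fn)^{-1}m(\pi_0,f_\fn)\\
=\mass(H)\Big(\sum_{\Delta\in\Delta^{\max}(\pi_0)}\delta(\Delta)\dim\Delta\Big)f^H_{S_1}(1)+O\big(|\fn|^{-1}q_{S_1}^{4N^2\kappa}\big).
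\end{multline*}
\end{thm}

\begin{proof}
Start from \eqref{decomp}. By Corollary \ref{dominant}, the shapes in $\Delta^{\max}(\pi_0)$ have type $\cD$, so Proposition \ref{shapeexact} evaluates their terms. The other shapes have $R(\Delta)\le R(\pi_0)-1$. Since $L(\fn)\asymp\Gamma_1(\fn)$, Proposition \ref{shapebound} shows that their normalized terms are $O(|\fn|^{-1}\|f_{S_1}\|_1)$. Conclude with \eqref{L1}.
\end{proof}

\subsection{Comparison of Constants}\label{comparison}
We finish by matching Theorem \ref{exact} with \cite[Thm 11.4.1]{DGG22}. There $r$, $|\cD|$, and $\dim\Delta$ are called $T_1$, $k-1$, and $\dim\lb_1(\Delta)$, and $\delta(\Delta)$ is written as an indicator function.

\subsubsection{The Hecke factor}
By Plancherel inversion, $f^H_{S_1}(1)$ is the integral of $\hat f_{S_1}$ against the pushforward under $\iota$ of the unramified Plancherel measure of $H_{S_1}$. Up to unramified unitary twists, which do not affect the value at $1$, the map $f\mapsto f^H$ is transfer to $U(r)\times\prod_dU(d)$ followed by integration along the fibers of each $\det:U(d)\to U(1)$. The factor is written in this second form in \cite{DGG22}.

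\subsubsection{The mass}
In place of $\mass(H)$, \cite{DGG22} has a covolume for the quasisplit form $H^*$ of $H$, divided by the size $|\Pi_\disc|$ of a discrete series packet. We read that covolume with the unsigned Euler--Poincar\'e measure at infinity, as in the modified Tamagawa number of \cite{ST16}. This measure transfers to the measure of volume $|\Pi_\disc|$ on the compact form. The groups $H$ and $H^*$ have the same Tamagawa number and agree at all finite places, so the quotient equals $\mass(H)$.

\subsubsection{The Euler factor}
In place of $L(\fn)$, \cite{DGG22} has $\Gamma_r(\fn)\prod_{v|\fn}(1-q_v^{-2})^{|\cD|}$, with $r\ge1$. The ratio of the two is $\prod_{v|\fn}(1+O(q_v^{-2}))$. It equals $1$ if $\cD=\emptyset$, and it is absorbed by the error term if $\fn$ is prime. Along powers of a fixed prime it is a constant, usually different from $1$.

The discrepancy comes from \cite[Lem 9.2.1]{DGG22}, which approximates $I(\fn)$ with a stated relative error of $O(|\fn|^{-2})$. For $N=4$, $\cD=\{3\}$, and $\fn=\fp^n$, the approximation is $q^{3n}(1+q^{-1})$, whereas
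\[
I(\fp^n)=|\mathbb P^3(\cO/\fp^n)|=q^{3n}(1+q^{-1}+q^{-2}+q^{-3}).
\]
Using the exact index gives $L(\fn)$. The ratio is bounded above and below, so no growth rate in \cite{DGG22} is affected.

\end{document}
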